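\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tmin}{t_{\min}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\title{Optimal determinant bounds for additively indecomposable quadratic forms over totally real number fields}
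\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the determinant of an additively indecomposable quadratic form in $n$ variables over a totally real field of degree $d$ and discriminant $\Delta_K$ has norm at most $(48\sqrt n)^{nd}\Delta_K^n$. In each degree, this is attained, up to the value of the constant, by quadratic lattices over every field and in every even rank, with finitely many exceptions. For fields without subfields of small discriminant we gain a further factor $d^{-nd}$, and we show that this gain is optimal in large even rank.
\end{abstract}

\section{Introduction}

In 1937, Mordell \cite{M37} proved that a positive definite integral quadratic form of sufficiently large determinant is a sum of two non-zero positive semi-definite integral forms. Forms with no such splitting are called \textit{additively indecomposable}, and many were constructed by Erd\H{o}s and Ko \cite{EK} and by Plesken \cite{Pl}. Baeza and Icaza \cite{BI} extended Mordell's theorem to totally real number fields $K$. There the question becomes how the bound depends on the degree $d$ and the discriminant $\Delta_K$. In one variable, Kala and Yatsyna \cite{KY} obtained the bound $\Delta_K$; see also \cite{DS,MPY}. In $n$ variables, Tinkov\'a and Yatsyna \cite[Theorem~1.1]{TY} showed that $Q$ decomposes once $\Nm_{K/\Q}(\det Q)\ge\gamma_{K,n}^nC^n$, where $\gamma_{K,n}$ is a generalised Hermite constant and $C$ depends on $K$. With the general estimates for these constants, their condition reads
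\begin{equation}\label{eq:TY}
\Nm_{K/\Q}(\det Q)\ge 4^{nd}\omega_n^{-2d}\Delta_K^n(\Delta_K+1)^n,
\end{equation}
where $\omega_n$ is the volume of the unit ball. The $nd$-th root of the right side has order $n\Delta_K^{2/d}$. Indecomposable forms over fields of small degree are constructed in \cite{TY,FT}.

Our aim is to find the true dependence on the field. Let $e_K$ be the largest degree of a subfield of $K$ with root discriminant at most $d^{d^2}$.

\begin{theorem}\label{thm:main}
Let $K$ be a totally real field of degree $d$, and let $Q$ be a totally positive definite quadratic form in $n$ variables over $\OK$, classical or not. If
\[
\Nm_{K/\Q}(\det Q)>\min\Big\{48\sqrt n,\ 84\,\frac{e_K}{d}\sqrt{n+\log d}\Big\}^{nd}\Delta_K^n,
\]
then $Q=G+H$, where $G\neq0$ is classical and totally positive semi-definite, and $H$ is totally positive definite. The same holds for quadratic $\OK$-lattices of rank $n$, with the volume ideal in place of the determinant.
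\end{theorem}

Thus the exponents of both $\Delta_K$ and $n$ in \eqref{eq:TY} are halved. For a given $d$, we have $e_K=1$ unless $K$ contains one of finitely many fields different from $\Q$. In particular, $e_K=1$ if $d$ is prime and $\Delta_K>d^{d^3}$.

The theorem is sharp field by field. Let $M_n(K)$ be the largest norm of the volume ideal of an additively indecomposable classical $\OK$-lattice of rank $n$.

\begin{theorem}\label{thm:even}
For every $d$ there is $c_d>0$ such that
\[
c_d\,n^{d/2}\Delta_K\le M_n(K)^{1/n}\le 48^d\,n^{d/2}\Delta_K
\]
for all but finitely many pairs $(K,n)$ with $K$ totally real of degree $d$ and $n$ even. If the different of $K$ is principal, then the lower bound is achieved by a free lattice, that is, by a quadratic form.
\end{theorem}

For example, over a real quadratic field the largest norm of the determinant of an additively indecomposable classical binary form has order exactly $\Delta_K^2$, whereas the general bound in \cite{TY} has order $\Delta_K^4$. In large rank we also control the dependence on the degree, and we obtain forms over all fields.

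\begin{theorem}\label{thm:large}
There are an absolute constant $c>0$ and numbers $n_0(d)$ with the following property. Let $K$ be any totally real field of degree $d$, and let $n\ge n_0(d)$.
\begin{enumerate}
\item If $n$ is even, then $M_n(K)\ge(c\sqrt n/d)^{nd}\Delta_K^n$. This is achieved by a form if the different is principal.
\item There is an additively indecomposable classical form $Q$ in $n$ variables with $\Nm_{K/\Q}(\det Q)\ge(c\sqrt n/d)^{nd}\Delta_K^{n-\vartheta}$, where $\vartheta=\frac12$ for odd $n$ and $\vartheta=1$ for even $n$.
\end{enumerate}
\end{theorem}

We may assume that $n_0(d)\ge\log d$. Theorems~\ref{thm:main} and~\ref{thm:large} then give the order of magnitude in all three parameters, with absolute constants.

\begin{cor}
If $e_K=1$ and $n\ge n_0(d)$ is even, then
\[
c\,\frac{\sqrt n}{d}\,\Delta_K^{1/d}\le M_n(K)^{1/nd}\le 120\,\frac{\sqrt n}{d}\,\Delta_K^{1/d}.
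\]
\end{cor}

Two gaps remain. In odd rank, and for free lattices when the different is not principal, the exponent of $\Delta_K$ is determined only for $n\ge n_0(d)$ and only up to $\vartheta$. When $e_K>1$, our bounds for $M_n(K)^{1/nd}$ differ by a factor of order $e_K$. All lower bounds concern decompositions into classical forms, and $c_d$ and $n_0(d)$ are not explicit.

The arguments of \cite{M37,BI,TY} subtract a form of rank one. We instead look for a summand close to half of a suitable quotient of $Q$, which is a covering problem. Here we depend on two recent results: the proof of Bost's tensor product conjecture by Chen and Yuan \cite{CY}, and the log-concave lattice lift of Letwin, Reis and Rothvoss \cite{LRR}. The lower bounds develop the use of small traces against the codifferent from \cite{Y,KT}, and our gluing is in the spirit of \cite{EK,Pl}.

Section~\ref{sec:prelim} fixes the notation and states these tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}. Section~\ref{sec:glue} shows how to enlarge an indecomposable form, and Theorems~\ref{thm:even} and~\ref{thm:large} are proved in Section~\ref{sec:lower}.

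\section{Preliminaries}\label{sec:prelim}

We write $\fd$ for the different of $K$, $\Nm$ for the absolute norm, and $\delta=\Delta_K^{1/d}$. The letters $\sigma,\tau$ denote real embeddings of $K$.

A \textit{lattice} is a finitely generated torsion-free $\OK$-module $L$. A \textit{form} on $L$ is a family $A=(A_\sigma)$ of quadratic forms on the spaces $L_\sigma=L\otimes_\sigma\R$. The same letter denotes the symmetric bilinear form with $A(x,x)=A(x)$. We omit ``totally positive'' before ``definite'' and ``semi-definite'', and $A\preceq B$ means that $B-A$ is semi-definite. A form is \textit{rational} if it comes from a form with values in $K$. Its \textit{scale} is then the fractional ideal generated by $A(L,L)$. It is \textit{$\fc$-valued} if the scale is contained in $\fc$, and \textit{classical} if it is $\OK$-valued. The \textit{dual lattice} of a rational definite form is $L^\#=\{x\in KL\mid A(x,L)\subset\OK\}$. For a $\Z$-lattice $\Lambda$ in a real vector space, $\Lambda^*$ is its $\Z$-dual.

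\begin{defn}
A classical definite form is \textit{additively indecomposable}, or simply \textit{indecomposable}, if it is not a sum of two non-zero classical semi-definite forms.
\end{defn}

Let $A$ be a definite form on $L=\OK x_1\oplus\dots\oplus\OK x_{n-1}\oplus\fa x_n$. Put
\[
D(L)=\Nm(\fa)^2\prod_\sigma\det\big(A_\sigma(x_i,x_j)\big),\quad t(L)=D(L)^{1/nd},\quad \tmin(L)=\min_{0\ne L'\subset L}t(L').
\]
We also write $D(A)$, $t(A)$ and $\tmin(A)$, and we set $D(0)=1$. For a rational form on a free lattice, $D(A)=\Nm_{K/\Q}(\det A)$. We call $L$ \textit{semistable} if $\tmin(L)=t(L)$. Quotients are taken by primitive sublattices and carry the form given by orthogonal projection. The following facts are standard \cite{Gr,BC}.
\begin{itemize}
\item We have $D(L)=D(L')D(L/L')$ and $D(L'+L'')D(L'\cap L'')\le D(L')D(L'')$. Only finitely many sublattices have $t$ below a given bound.
\item Non-zero quotients of a semistable $L$ have $t\le t(L)$. Every $L$ has a semistable quotient with $t\ge t(L)$.
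\item Both $t$ and $\tmin$ are invariant under extension of the base field.
\end{itemize}
In particular, let $W$ be a semistable $\Z$-lattice, $E$ a lattice with a definite form, and $\phi:W\otimes\OK\to E$ a linear map of rank $r$. Comparing the image with the quotient by the kernel gives
\begin{equation}\label{eq:image}
D(\im\phi)\le t(W)^{rd}\prod s^2,
\end{equation}
where $s$ runs over the $rd$ non-zero singular values of the maps $\phi_\sigma$.

\begin{theorem}[{\cite[Theorem~1.2]{CY}}]\label{thm:CY}
For lattices with definite forms, $\tmin(L_1\otimes_{\OK}L_2)=\tmin(L_1)\,\tmin(L_2)$.
\end{theorem}

The next statement is a version of the log-concave lattice lift of \cite{LRR}. We include a proof in order to fix the constant.

\begin{prop}\label{prop:lift}
Let $\Lambda$ be a full $\Z$-lattice in a real vector space $V$, and let $\Sigma$ be a definite form on the dual space with $\tmin(\Lambda^*,\Sigma)\ge1$. Let $\gamma$ be the centred Gaussian measure on $V$ with covariance $\Sigma$. Then the image in $V/\Lambda$ of any closed symmetric convex set $B$ has Haar probability measure at least $\gamma(B)$.
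\end{prop}

\begin{proof}
We may take $V=\R^k$ and $\Sigma=I$. It suffices to find an even probability density $\exp(-\psi)$ which is uniform modulo $\Lambda$ and has $\nabla^2\psi\succeq I$. Indeed, its density relative to $\gamma$ is then even and log-concave. So it gives $B$ mass at least $\gamma(B)$, by the inequality $\gamma(B\cap B')\ge\gamma(B)\gamma(B')$ for symmetric convex sets \cite{Ro}.

For a semi-definite matrix $S$, let
\[
\Phi(S)=\log\sum_{\lambda\in\Lambda\cap\im S}\exp\big(-\tfrac12\lambda^tS^{-1}\lambda\big)-\tfrac12\tr S,
\]
with the inverse taken on $\im S$. This function is upper semi-continuous and tends to $-\infty$ as $\tr S\to\infty$, so it attains its maximum at some $S$. Since $\Lambda$ has covolume at most $1$, Poisson summation gives $\Phi(I)\ge\frac k2(\log2\pi-1)>0=\Phi(0)$. Hence $V_0=\im S\ne0$.

Put $\Lambda_0=\Lambda\cap V_0$ and $\rho(x)=\exp(-\frac12x^tS^{-1}x)$ on $V_0$. Let $C_x$ be the covariance matrix of the probability measure on $\Lambda_0+x$ proportional to $\rho$. Varying $S$ among definite matrices on $V_0$ gives $C_0=S^2$. In particular, $\Lambda_0$ spans $V_0$. Regev and Stephens-Davidowitz \cite{RS} proved that $C_x\succeq C_0$ for every $x$. The even density on $V_0$ proportional to $\rho(x)/\sum_{\lambda\in\Lambda_0}\rho(x+\lambda)$ is uniform modulo $\Lambda_0$, and its negative logarithm has Hessian $S^{-1}C_xS^{-1}\succeq I$.

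The projection of $\Lambda$ to $V_0^\perp$ has dual $\Lambda^*\cap V_0^\perp$, so by induction on $k$ it also admits such a density. The Fourier transform of the product of the two densities vanishes on $\Lambda^*\setminus\{0\}$, as required.
\end{proof}

\section{Determinant bounds for additively decomposable quadratic forms}\label{sec:upper}

We start with two lemmas that produce the factor $e_K/d$. In both, $E$ is a lattice with a definite form and $\tmin(E)\ge1$. We also regard $E$ as a $\Z$-lattice in $E_\R=\bigoplus_\sigma E_\sigma$, and write $I(z)=\sum_\sigma|z_\sigma|^2$. The first lemma uses congruences between conjugates, as in Silverman's comparison of heights and discriminants \cite{Si}.

\begin{lemma}\label{lem:rank}
Let $\Sigma\succeq I$ be a quadratic form on $E_\R$. Let $W\subset E$ be a $\Z$-sublattice of rank $k$ which, with respect to $\Sigma$, is semistable with $t(W)\le d^2$. If $r=\dim_KKW$, then $k\le3e_Kr$.
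\end{lemma}

\begin{proof}
Assume that $d\ge2$. Let $\tilde K\subset\R$ be the normal closure of $K$, with ring of integers $\tilde{\mathcal O}$. For $\sigma\neq\tau$, let $\fe_{\sigma\tau}\subset\tilde{\mathcal O}$ be the ideal generated by all $\sigma x-\tau x$ with $x\in\OK$, and put $\ell_{\sigma\tau}=\log\Nm(\fe_{\sigma\tau})/[\tilde K:\Q]$. Join $\sigma$ and $\tau$ by an edge if $\ell_{\sigma\tau}\ge d\log d$. This graph is Galois invariant, so its components are the fibres of restriction to a subfield $F$.

Hilbert's formula for the different says that $\sigma(\fd_{K/F})\tilde{\mathcal O}$ is the product of the $\fe_{\sigma\tau}$ over those $\tau\ne\sigma$ which agree with $\sigma$ on $F$. (It is checked in the completions, where the rings of integers are monogenic.) Dividing the formula for $K/\Q$ by the one for $K/F$, we get
\[
\frac{\log\Delta_F}{[F:\Q]}=\sum_{\tau|_F\ne\sigma|_F}\ell_{\sigma\tau}\le d^2\log d.
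\]
Hence the graph has at most $e_K$ components.

Let $E^\sigma=E\otimes_\sigma\tilde{\mathcal O}$, so that $\tmin(E^\sigma)\ge1$. The natural maps $\phi^\sigma:W\otimes\tilde{\mathcal O}\to E^\sigma$ have rank $r$, and their kernels intersect in $0$. Suppose that $\sigma$ and $\tau$ are adjacent, and let $s\le r$ be the rank of $\phi^\tau(\ker\phi^\sigma)$. The map $(\phi^\sigma,\phi^\tau)$ to $E^\sigma\perp E^\tau$ has norm at most $1$ at each real place of $\tilde K$. By \eqref{eq:image}, its image $M$, of rank $r+s$, has $t(M)\le d^2$.

On the other hand, $\phi^\sigma$ and $\phi^\tau$ agree modulo $\fe_{\sigma\tau}$. Thus $M'=M\cap E^\tau$, which has rank $s$, lies in $\fe_{\sigma\tau}E^\tau$. Moreover, $M/M'$ injects into $E^\sigma$ with norm at most $1$, so $D(M/M')\ge1$. Therefore
\[
\exp(2s\ell_{\sigma\tau})\le t(M)^{r+s}\le d^{4r},
\]
and $s\le2r/d$. Now impose the conditions $\phi^\sigma=0$ one at a time along a spanning forest. The first vertex of each component lowers the rank by at most $r$, and every other vertex by at most $2r/d$. Hence $k\le e_Kr+2r$.
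\end{proof}

The second lemma uses an uncrossing argument of the kind applied to lattices in \cite{DR}.

\begin{lemma}\label{lem:sigma}
There is a definite form $\Sigma$ on $E_\R$ such that $\Sigma(z)\le2|z|^2$ on each $E_\sigma$, and the $\Z$-lattice $(E,\Sigma)$ has $\tmin\ge(d/3e_K)^2$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the compact convex set of semi-definite forms $\Sigma'$ on $E_\R$ with $\Sigma'(z)\le|z|^2$ on each $E_\sigma$. Choose $\Sigma\in I+\mathcal C$ to maximise $u=\tmin(E,\Sigma)$, and suppose that $u<(d/3e_K)^2$. Let $\mathcal W$ be the finite set of $\Z$-sublattices $W$ with $D(W,\Sigma)=u^{\rk W}$. They are primitive. For $W\in\mathcal W$ put
\[
g_W(\Sigma')=\sum_a\Sigma'(h_a)-\rk W,
\]
where $(h_a)$ is a $\Sigma$-orthonormal basis of $\R W$. This is the derivative of $\log D(W)$ at $\Sigma$ in the direction $\Sigma'-\Sigma$.

For $W,W'\in\mathcal W$, the inequality $D(W+W')D(W\cap W')\le D(W)D(W')$ holds for all definite forms. At $\Sigma$ it must be an equality, with $W+W',W\cap W'\in\mathcal W$. Differentiating, we obtain
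\begin{equation}\label{eq:modular}
g_W+g_{W'}=g_{W+W'}+g_{W\cap W'}.
\end{equation}
No $\Sigma'\in\mathcal C$ has $g_W(\Sigma')>0$ for all non-zero $W\in\mathcal W$, since otherwise moving $\Sigma$ towards $I+\Sigma'$ would increase $u$. By separation, there are weights $\pi_W\ge0$ with $\sum\pi_W\rk W>0$ and $\sum\pi_Wg_W\le0$ on $\mathcal C$. Among such weights with fixed $\sum\pi_W$ and $\sum\pi_W\rk W$, maximise $\sum\pi_W(\rk W)^2$. By \eqref{eq:modular}, the weights are then supported on a chain $0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_p$. We reach a contradiction by constructing $\Sigma'\in\mathcal C$ with $g_{W_i}(\Sigma')>0$ for $1\le i\le p$.

Let $k_j=\rk W_j$, and let $E_j=E\cap KW_j$ have $\OK$-rank $r_j$. Let $H_j$ be the $\Sigma$-orthogonal complement of $\R W_{j-1}$ in $\R W_j$, and $F_{j,\sigma}$ the orthogonal complement of $E_{j-1,\sigma}$ in $E_{j,\sigma}$. The map $(W_j/W_{j-1})\otimes\OK\to E_j/E_{j-1}$ has image of finite index and induces surjections $\phi_{j,\sigma}:H_j\to F_{j,\sigma}$. Each $W_j/W_{j-1}$ is semistable with $t=u$. Multiplying the inequalities \eqref{eq:image} for $j\le i$ gives
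\[
1\le D(E_i)\le u^{dr_i}\prod s^2,
\]
where $s$ runs over the $dr_i$ non-zero singular values of the $\phi_{j,\sigma}$ with $j\le i$. Their sum is therefore at least $dr_i/\sqrt u$.

By polar decomposition, there are isometric embeddings $U_{j,\sigma}:F_{j,\sigma}\to H_j$ with $U_{j,\sigma}\phi_{j,\sigma}=(\phi_{j,\sigma}^*\phi_{j,\sigma})^{1/2}$. Define $U:E_\R\to\R W_p$ to be $U_{j,\sigma}$ on $F_{j,\sigma}$, and zero on the orthogonal complement of $E_{p,\sigma}$ in $E_\sigma$. Then $\Sigma'=\Sigma\circ U$ belongs to $\mathcal C$. The map $U$ preserves each $\R W_i$, and its trace there is the above sum of singular values. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:rank},
\[
g_{W_i}(\Sigma')\ge\frac{d^2r_i^2}{uk_i}-k_i>\frac{9e_K^2r_i^2}{k_i}-k_i\ge0.\qedhere
\]
\end{proof}

Put $\beta_n=\min\{12\sqrt n,\ 21(e_K/d)\sqrt{n+\log d}\}$. For a family $Y=(Y_\sigma)$ of bilinear forms on Euclidean spaces, let $\|Y\|$ be the largest of their operator norms.

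\begin{prop}\label{prop:cover}
Let $L_1,L_2$ be lattices of rank $n$ with definite forms. Every family of real bilinear forms on the spaces $L_{1,\sigma}\times L_{2,\sigma}$ is within $\|\cdot\|$-distance
\[
\beta_n\delta\big/\sqrt{\tmin(L_1)\tmin(L_2)}
\]
of a bilinear form $L_1\times L_2\to\OK$.
\end{prop}

\begin{proof}
The bilinear forms $L_1\times L_2\to\OK$ make up a $\Z$-lattice $\Lambda$ in $V=(\R^{n\times n})^d$, with dual $E=\fd^{-1}L_1\otimes L_2$. By Theorem~\ref{thm:CY}, $\tmin(E)=\delta^{-2}\tmin(L_1)\tmin(L_2)$. After rescaling, $\tmin(E)=1$, and we must show that the covering radius of $\Lambda$ is at most $\beta_n$. Recall that a standard Gaussian $n\times n$ matrix has expected operator norm at most $2\sqrt n$.

For the second bound in $\beta_n$, apply Proposition~\ref{prop:lift} to $(3e_K/d)^2\Sigma$, with $\Sigma$ from Lemma~\ref{lem:sigma}. Each of the $d$ blocks of the corresponding Gaussian vector $G$ has covariance at most $2(3e_K/d)^2I$. Gaussian concentration gives
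\[
\mathbb E\|G\|\le3\sqrt2\,(e_K/d)\big(2\sqrt n+\sqrt{2\log d}\big).
\]
By the proposition, the mean distance to $\Lambda$ is at most $\mathbb E\|G\|$. The covering radius is at most twice the mean distance, as one sees by writing $x=y+(x-y)$ and averaging over $y$. This gives the bound, since $6\sqrt{12}<21$.

For the first bound, note that the $\Z$-lattice $(E,I)$ has $\tmin\ge1$. Indeed, a minimising sublattice $W$ is semistable, and $W\otimes\OK\to E$ has norm at most $1$ at each place, so \eqref{eq:image} applies. Let $\gamma$ be the standard Gaussian measure and $B=\{\|Y\|\le4\sqrt n\}$. Each of the $d$ factors of $B$ has Gaussian measure at least $\frac12$. Thus the image $S$ of $B$ in $V/\Lambda$ has measure $s\ge2^{-d}$.

Let $\kappa=\bigotimes\kappa_\sigma$ be $\gamma$ conditioned on $B$. The marginal of $\kappa_\sigma$ in any unit direction has a log-concave density bounded by $2/\sqrt{2\pi}$, hence of total variation at most $4/\sqrt{2\pi}$. Integration by parts gives, for $0\ne z\in E$,
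\[
\Big|\int\exp(2\pi i\langle z,Y\rangle)\,d\kappa(Y)\Big|\le\prod_\sigma\frac1{3|z_\sigma|}\le3^{-d},
\]
because $t(\OK z)\ge1$. By Parseval's identity, $1_S*1_S*\kappa\ge s^2-3^{-d}s>0$ everywhere on $V/\Lambda$. Hence $3B+\Lambda=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis says that $t(Q)>4\beta_n\delta$. Take a semistable quotient $(L',Q')$ with $t(Q')\ge t(Q)$. As $\beta_n$ increases with $n$, Proposition~\ref{prop:cover} gives a bilinear form $Y:L'\times L'\to\OK$ with $\|Y-\frac14Q'\|<\frac14$. The classical form $Y+Y^t$ lies between $\varepsilon Q'$ and $(1-\varepsilon)Q'$ for some $\varepsilon>0$. Its pull-back $G$ is non-zero and satisfies $0\preceq G\preceq(1-\varepsilon)Q$.
\end{proof}

Taking $L_1=\fc^{-1}L$ and $L_2=L$, and approximating $\frac38A$, we obtain the following in the same way.

\begin{cor}\label{cor:approx}
Let $A$ be a definite form on a lattice $L$ of rank $n$, and let $\fc$ be a fractional ideal with $\tmin(A)\ge96\sqrt n\,\delta\,\Nm(\fc)^{1/d}$. Then there is a $\fc$-valued form $X$ with $\frac12A\preceq X\preceq A$.
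\end{cor}

\begin{remark}
If one insists on a summand of rank one, as in \cite{TY}, the factor $(\Delta_K+1)^n$ in \eqref{eq:TY} can still be removed, by the argument used for $n=1$ in \cite{KY}. The real linear forms $\ell$ with $\ell^2\preceq Q$ fill a symmetric convex body of volume $\omega_n^dD(Q)^{1/2}$. By Minkowski's theorem, it contains a non-zero $\OK$-linear form once $D(Q)\ge4^{nd}\omega_n^{-2d}\Delta_K^n$.
\end{remark}

\begin{remark}
The factor $e_K$ cannot be deleted from Theorem~\ref{thm:main}. The form $x^2$ is always indecomposable, while $\delta\sqrt{1+\log d}/d\to0$ in an infinite totally real class field tower.
\end{remark}

\section{Extending additively indecomposable forms}\label{sec:glue}

\subsection{Gluing}

\begin{defn}
A definite form $T$ is \textit{thin} if no non-zero classical $X$ satisfies $0\preceq X\preceq T$. For a rational definite form $R$ on $M$ and a rational form $T$ on $L$, we write $R\rhd T$ if $T+R\circ B$ is classical for some linear map $B:L\to M^\#$.
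\end{defn}

A semi-definite form that vanishes on a vector has that vector in its radical. Hence orthogonal sums of thin forms are thin. The relation $\rhd$ is compatible with orthogonal sums. It is preserved when $T$ is pulled back along a linear map or changed by a classical form, and when both sides are tensored with a classical definite form.

\begin{lemma}\label{lem:glue}
Let $R$ be indecomposable, and let $R\rhd T_1\rhd\dots\rhd T_h$ with all $T_i$ thin. Then the direct sum of the underlying lattices carries an indecomposable form with $D=D(R)\prod D(T_i)$.
\end{lemma}

\begin{proof}
Let $B:L\to M^\#$ realise $R\rhd T_1$. The form $R'(x,y)=R(x+By)+T_1(y)$ on $M\oplus L$ is classical, and $D(R')=D(R)D(T_1)$. In any decomposition of $R'$, one summand $X$ vanishes on $M$, and so depends only on $y$. Evaluating at $(-By,y)$ gives $X\preceq T_1$, whence $X=0$. Finally, $y\mapsto(-By,y)$ embeds $L^\#$ isometrically in the dual lattice of $R'$. Thus $R'\rhd T_2$, and we continue by induction.
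\end{proof}

\begin{lemma}\label{lem:absorb}
Let $S$ be a rational definite form of scale $\fs$ on $M$, and let $T$ be a rational form on $L$. Then $R\rhd T$ in each of the following cases.
\begin{enumerate}
\item The dual lattice of $R$ contains $M^{\perp5}$, and $T(x)=4S(Bx,B'x)$ for some linear maps $B,B':L\to M$.
\item The dual lattice of $R$ contains $M^{\perp25}$, both $L$ and $M$ have rank at most $2$, and $T$ is $(4\fs+\OK)$-valued.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, for any $b_1,\dots,b_4\in\Z$ we have
\[
T+S\circ(B-B')+\sum_{j=1}^4S\circ\big(b_j(B+B')\big)=\Big(1+\sum_{j=1}^4b_j^2\Big)\,S\circ(B+B').
\]
By the four-square theorem, the right side can be made classical.

In the second case, we may assume that $T$ is $4\fs$-valued. The forms $S(Bx,B'y)$ generate the module of $\fs$-valued bilinear forms on $L$, and $\mathrm{Hom}(L,M)$ is generated by five elements $B_i$. Thus $T(x)=\sum_{i=1}^54S(B_ix,B_i'x)$ for some $B_i'$, and we use the first case five times.
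\end{proof}

\subsection{Thin forms with rational coefficients}

In this subsection the base field is $\Q$, and $C$ denotes an absolute constant which may change from line to line.

\begin{lemma}\label{lem:random}
There is an absolute constant $c_1\in(0,1)$ with the following property. Let $g\in\mathrm{SL}_m(\R)/\mathrm{SL}_m(\Z)$ be Haar random and $A=g^tg$. With probability tending to $1$ as $m\to\infty$, the lattice $(\Z^m,A)$ is semistable and $c_1\sqrt m\,A$ is thin.
\end{lemma}

\begin{proof}
The assertion on semistability is \cite[Theorem~1]{SW}. Suppose that $A$ is semistable and that $0\preceq X\preceq c_1\sqrt m\,A$, with $X$ classical of rank $r\ge1$. The definite form induced by $X$ on $\Z^m/\ker X$ has determinant at most $m^r$. Like every classical definite lattice of rank $r$, it embeds in a definite unimodular lattice $U$ of rank $r+3$ \cite{CS}. Let $N$ be its primitive closure in $U$, with Gram matrix $X_N$. Then $\det N\le m^r$, and
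\begin{equation}\label{eq:event}
B^tX_NB\preceq c_1\sqrt m\,A\quad\text{for some }B\in\Z^{r\times m}\text{ of rank }r.
\end{equation}

Fix $N$. In \eqref{eq:event}, the rows of $X_N^{1/2}Bg^{-1}$ have squared length at most $c_1\sqrt m$. For $r<m$, the mean number of linearly independent $r$-tuples of vectors of a random lattice in a given set equals the volume of that set \cite{Rog}. As $\omega_m\le(18/m)^{m/2}$, the event \eqref{eq:event} has probability at most $(\det N)^{-m/2}(18c_1/\sqrt m)^{rm/2}$. For $r=m$, choose the basis of $N$ so that its first vector is shortest, and hence has squared length at most $m^2$. After completing the square, the last $m-1$ rows of $B$ satisfy \eqref{eq:event} for a matrix of determinant at least $m^{-2}\det N$, and the previous bound applies to them. In both cases the probability is at most
\[
(\det N)^{-r/2}\big(Cc_1^{1/4}m^{-1/4}\big)^{rm}.
\]

Now fix $U$. The lattice $N$ is determined by its orthogonal complement, which has rank $3$ and the same determinant. The complement has a basis with $\prod|y_i|^2\le3\det N$. For $R\ge1$, at most $(3R)^{r+3}$ vectors of $U$ have length at most $R$. Hence
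\[
\sum_N(\det N)^{-r/2}\le m^{2r}3^{(r+4)/2}\Big(\sum_{0\ne y\in U}|y|^{-r-4}\Big)^3\le C^{rm}.
\]
The mass of the unimodular lattices of rank $k$ is at most $C^{k^2}k^{k^2/4}$ \cite[Chapter~II]{MH}, and their automorphism groups inject into $\mathrm{GL}_k(\Z/3\Z)$. So there are at most $(Cm^{1/4})^{rm}$ choices of $U$. The total probability is at most $\sum_{r\ge1}(Cc_1^{1/4})^{rm}$, which tends to $0$ if $c_1$ is small.
\end{proof}

\begin{lemma}\label{lem:step}
Let $C_1=192/c_1$ and $a\ge1$, and let $m$ exceed an absolute constant. Let $S$ be a rational definite matrix of size $k\le m$ with $\det S\ge(C_1a)^m$. Then there is a rational definite matrix $T$ of size $m$ such that $aT$ is thin, $t(T)\ge c_1\sqrt m/2a$, and $S^{\perp5}\rhd T$.
\end{lemma}

\begin{proof}
Put $G=S^{-1}\perp I_{m-k}$ and $L_1=G^{-1}\Z^m$. The integral bilinear forms on $L_1\times\Z^m$ have the matrices $GY$ with $Y\in\Z^{m\times m}$. The lattices $L_1$ and $\Z^m$ are commensurable, so we may choose $g$ at random modulo their common stabiliser in $\mathrm{SL}_m(\R)$. Up to scale, both $gL_1$ and $g\Z^m$ are then Haar random. By Lemma~\ref{lem:random}, there is a form $A$ of determinant $1$ for which both lattices are semistable and $c_1\sqrt m\,A$ is thin on $\Z^m$.

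Let $\mu=c_1\sqrt m/a$. Since $\tmin(L_1)=(\det S)^{2/m}$, Proposition~\ref{prop:cover} gives $Y$ with $\|GY-\frac3{16}\mu A\|\le12\sqrt m/(C_1a)=\mu/16$. Hence $T=2(GY+Y^tG)$ satisfies $\frac12\mu A\preceq T\preceq\mu A$. Modulo classical forms, $T(x)=4(Bx)^tS^{-1}(B'x)$, where $B$ and $B'$ consist of the first $k$ rows of $I_m$ and $Y$. Now apply Lemma~\ref{lem:absorb}(1).
\end{proof}

\section{Additively indecomposable forms of large determinant}\label{sec:lower}

\subsection{Fixed rank}

Put $f=18^3$. We call a lattice $L$ with a rational definite form $A$ \textit{almost $\fd$-modular} if
\[
fL\subset\fd L^\#\subset L.
\]
Then $A$ is $f^{-1}\fd$-valued, so $\tmin(A)\ge\delta/f$. Using $A$, we identify bilinear forms on $L$ with operators, and put $\Tr X=\sum_\sigma\tr X_\sigma$. An $\OK$-valued bilinear form $X$ maps $L$ into $L^\#\subset\fd^{-1}L$. Hence
\begin{equation}\label{eq:trace}
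\Tr X\in\Z\quad\text{for every bilinear form }X:L\times L\to\OK.
\end{equation}

\begin{lemma}\label{lem:modular}
Every totally real field has an almost $\fd$-modular lattice of rank $2$ whose Steinitz class is the class of $\fd$.
\end{lemma}

\begin{proof}
We first find $j\in\{1,3\}$, an ideal $\fc\mid3$, a fractional ideal $\mathfrak A$ of $K'=K(\sqrt{-j})$ and a totally positive $\lambda\in K$ such that $\fd\fc=\lambda\Nm_{K'/K}(\mathfrak A)$. By class field theory, norms from $K'$ fill the narrow class group, unless $K'/K$ is unramified at all finite primes. In that case they form the kernel of the character $\chi$ of $K'/K$. The root number of $\chi$ is then $i^{-d}\chi(\fd)$ \cite[Chapter~VII]{N}, and it equals $1$ because $L(s,\chi)=\zeta_{K'}(s)/\zeta_K(s)$. So if $4\mid d$, we can take $j=1$ and $\fc=\OK$. Otherwise some prime $\mathfrak p\mid3$ has local degree not divisible by $4$. Then $K_{\mathfrak p}$ does not contain $\Q_3(\sqrt{-1},\sqrt{-3})$, and we choose $j$ so that $\mathfrak p$ is ramified or inert in $K'$. One of $\fc=\OK$ and $\fc=\mathfrak p$ works.

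Equip $\mathfrak A$ with $A_0(x,y)=\lambda\tr_{K'/K}(x\bar y)$. Its dual is $(\fd\fc\mathfrak D)^{-1}\mathfrak A$, where the relative different $\mathfrak D$ divides $2$ if $j=1$, and $\sqrt{-3}$ if $j=3$. Thus $\mathfrak A\subset\fd\mathfrak A^\#\subset18^{-1}\mathfrak A$. The underlying space has determinant $j$, so the volume ideal is $j\fa^2=\fd^2\fc^2\Nm_{K'/K}(\mathfrak D)$ for an ideal $\fa$ in the Steinitz class. It follows that $\mathfrak g=3\fa\fd^{-1}$ is an integral ideal dividing $18$. Choose $L\subset\mathfrak A$ with $\mathfrak A/L\cong\OK/18\mathfrak g^{-1}$. Then $L$ has the required Steinitz class, and $L\subset\fd L^\#\subset f^{-1}L$. Take $A=A_0/f$.
\end{proof}

\begin{prop}\label{prop:block}
For all $n$ and $d$ there are $\varepsilon>0$ and $\Delta_0$ with the following property. If $K$ has degree $d$ and $\Delta_K\ge\Delta_0$, then every almost $\fd$-modular lattice $(L,A)$ of rank $n$ carries an indecomposable form $P\succeq\varepsilon A$.
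\end{prop}

\begin{proof}
Take any sequence $(K_i,L_i,A_i)$ with $\Delta_{K_i}\to\infty$. Orthonormal bases identify the forms on $L_i$ with the space $\mathcal S$ of $d$-tuples of real symmetric matrices, with inner product $\Tr(XY)$. It suffices to find, along a subsequence, indecomposable forms $P_i$ converging to a definite element of $\mathcal S$.

Let $\Lambda_i\subset\mathcal S$ be the $\Z$-lattice of classical forms, and $\mathcal E_i$ that of self-adjoint endomorphisms of $L_i$. Then
\begin{equation}\label{eq:dual}
\mathcal E_i\subset\Lambda_i^*\subset(2f)^{-1}\mathcal E_i.
\end{equation}
The first inclusion is proved like \eqref{eq:trace}. For the second, $Y+Y^t\in\Lambda_i$ for every $Y\in f\fd^{-1}\mathrm{End}(L_i)$, and $\mathrm{End}(L_i)$ is the dual of $\fd^{-1}\mathrm{End}(L_i)$.

\textit{The short dual vectors.} Pass to a subsequence on which each successive minimum of $\Lambda_i^*$ is bounded or tends to infinity. Let $W_i\subset\Lambda_i^*$ be the primitive sublattice corresponding to the bounded minima. It has a bounded basis $Z_1,\dots,Z_k$. Every bounded sequence of vectors of $\Lambda_i^*$ eventually lies in $W_i$, and the minimum of $\Lambda_i^*/W_i$ tends to infinity.

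By \eqref{eq:dual}, the trace of a fixed word in the operators $2fZ_a$ is an integer of $K_i$ with bounded conjugates, so it takes finitely many values. Finitely many such traces determine a tuple of real symmetric matrices up to simultaneous orthogonal conjugation \cite{Pr}. After passing to a subsequence and changing the orthonormal bases, we may therefore assume that the $Z_a$, and hence $W=W_i$, do not depend on $i$.

By \eqref{eq:dual} again, $W$ contains the identity, and $J=\R W$ is closed under $(X,Y)\mapsto XY+YX$. Thus $J$ contains every polynomial in each of its elements. The orthogonal projection $X\mapsto\bar X$ onto $J$ preserves $\Tr$ and maps $\Lambda_i$ onto $W^*\subset J$. The lattice $\Lambda_i\cap J^\perp$ is dual to $\Lambda_i^*/W$, so by transference its covering radius in $J^\perp$ tends to $0$. We need two more facts.
\begin{enumerate}
\item[(a)] If $X\succeq0$, then $\bar X\succeq0$ and $\ker\bar X\subset\ker X$. Indeed, let $\Pi\in J$ be the spectral projection of $\bar X$ for its non-positive eigenvalues. Then $0\le\Tr(X\Pi)=\Tr(\bar X\Pi)\le0$, so $\bar X\Pi=X\Pi=0$.
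\item[(b)] No non-zero element of $J$ is supported on the first embedding $\sigma_1$ alone. Indeed, the numbers $\tr(Z_aZ_b)$ generate a subfield of $K_i$ whose image under $\sigma_1$ is independent of $i$. It is a proper subfield for large $i$, so some $\tau\ne\sigma_1$ agrees with $\sigma_1$ on it. Hence $\tr Y_{\sigma_1}^2=\tr Y_\tau^2$ for all $Y\in J$.
\end{enumerate}

\textit{The choice of $P_i$.} The function $\Tr$ takes integer values on $W^*$. Choose a definite $H\in W^*$ of least trace. There are finitely many splittings $H=H_1+H_2$ into non-zero semi-definite elements of $W^*$, and in each of them neither summand is definite. As $W^*\subset\Q W$ consists of $K_i$-linear operators, both summands are singular at every embedding. For each splitting, choose non-zero vectors $u\in\ker H_{1,\sigma_1}$ and $v\in\ker H_{2,\sigma_1}$. By (b), the functional $Y\mapsto u^tY_{\sigma_1}v$ does not vanish on $J^\perp$. So there is a definite $Y\in H+J^\perp$ at which all these functionals are non-zero.

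Choose $P_i\in\Lambda_i$ with $\bar P_i=H$ and $P_i\to Y$. By (a), a decomposition $P_i=X_1+X_2$ projects to one of the above splittings, and then $u^tP_{i,\sigma_1}v=0$. This is impossible for large $i$.
\end{proof}

\subsection{Large rank}

To apply Lemma~\ref{lem:glue}, we need an indecomposable form to start from.

\begin{lemma}\label{lem:seed}
For all $d$ and $\eta>0$ there is $C_2$ with the following property. For every $K$ of degree $d$ and every $r\ge1$, there are an indecomposable form $R$ and a fractional ideal $\fb\supset\OK$ such that:
\begin{enumerate}
\item the lattice of $R$ has even rank at most $C_2r$, and is free if $\fd$ is principal;
\item $t(R)\ge\delta/C_2$ and $\Nm(\fb)\le\eta\Delta_K^{-1/2}$;
\item $R\rhd T$ for every orthogonal sum $T$ of at most $r$ forms which are $\fb$-valued and have rank at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\Delta_K$ is large in terms of $d$ and $\eta$. Take $(L,A)$ from Lemma~\ref{lem:modular} and $P\succeq\varepsilon A$ from Proposition~\ref{prop:block}. Let $M$ be the dual lattice of $P$, and $\fs$ its scale. Then $\Nm(\fs)^2\le D(P)^{-1}\ll_d\Delta_K^{-2}$, so $\fb=8\fs+\OK$ has small enough norm.

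By Minkowski's theorem, there is $0\ne\xi\in\fd^{-1}$ with all $|\sigma\xi|\le\delta^{-1/2}$. Attach two leaves to each vertex of a path on $25r$ vertices, and let $\Gamma$ be the adjacency matrix of the resulting tree. It has operator norm at most $4$, so the classical form
\[
R=P\otimes I+f\xi A\otimes\Gamma
\]
on $L^{75r}$ satisfies $R\succeq\frac12P\otimes I$. In a decomposition of $R$, each copy of $L$ lies in the radical of one of the summands. Adjacent copies are not orthogonal, so this is the same summand throughout. Hence $R$ is indecomposable. The differences $u_j$ of twin leaves are mutually orthogonal vectors in $\ker\Gamma$. The modules $M\otimes u_j$ therefore give $25r$ orthogonal copies of $(M,2P)$ in the dual lattice of $R$, and Lemma~\ref{lem:absorb}(2) gives (3).

Now suppose that $\Delta_K$ is bounded. Choose a prime $p>5$ so large that $\fb=p^{-1}\OK$ has small enough norm, and put $h=10p$. Take the orthogonal sum of $50r$ copies of the root lattice $\mathsf A_{h-1}$. Let $w_j$ be a minimal vector of the dual of the $j$-th copy, so that $w_j\cdot w_j=1-1/h$. For $1\le j<50r$, adjoin the vectors
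\[
g_j=5p(w_j+w_{j+1})\quad(j\text{ odd}),\qquad g_j=2p(w_j+2w_{j+1})\quad(j\text{ even}).
\]
All inner products are integers. Let $R$ be the extension of this lattice to $\OK$, so that $t(R)\ge1$. Its dual contains the orthogonal vectors $10w_j$, of squared length $100-10/p$, and Lemma~\ref{lem:absorb}(2) gives (3).

It remains to show that $R$ is indecomposable. Let $X$ be classical with $0\preceq X\preceq R$. For a root $\rho$ of one of the copies, the conjugates of $X(\rho)-1$ lie in $[-1,1]$, so $X(\rho)\in\{0,1,2\}$. In particular, $X$ is $\Z$-valued on each copy of $\mathsf A_{h-1}$.

Suppose that $X(\rho)=1$, and let $v$ be the dual vector representing $X(\rho,\cdot)$. By the Cauchy--Schwarz inequality, $v\cdot v\preceq1$. The component of $v$ in the copy containing $\rho$ is a non-zero vector of $\mathsf A_{h-1}^\#$, so it lies in the class of $\pm w_j$ and has squared length at least $1-1/h$. The inner products of the other components with roots are then algebraic integers whose conjugates have absolute value at most $\sqrt{2/h}<1$. So these components vanish. But then $v$ has a non-integral inner product with $g_j$ or $g_{j-1}$, a contradiction.

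Thus each such root lies in the radical of $X$ or of $R-X$. As the root system is connected, so does each copy. If two consecutive copies behaved differently, then $X(g_j)$ would be the squared length of one component of $g_j$, which is not an integer. Hence $X=0$ or $X=R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Fix $d$ and let $n$ be large. All estimates below are uniform in $K$. Take $(L,A)$ from Lemma~\ref{lem:modular}, and put $b=96\sqrt2f$ and $a=2bd$. By Corollary~\ref{cor:approx}, there is a classical form $P_1$ on $L$ with $\frac b2A\preceq P_1\preceq bA$. In particular, $\Tr P_1\le a$.

If $T$ is a matrix of size $m$ and $aT$ is thin over $\Z$, then $P_1\otimes T$ is thin over $\OK$. Indeed, let $0\preceq X\preceq P_1\otimes T$ be a classical form on $L^m$, with blocks $X_{ij}$. The matrix $(\Tr X_{ij})$ is integral by \eqref{eq:trace}, and lies between $0$ and $aT$. So it is zero, and $X=0$.

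Fix two distinct odd primes $q_1,q_2\ge C_1a$, and let $\eta$ be sufficiently small in terms of $d$. Put
\[
m_1=\lceil n(\log n)^{-4/3}\rceil,\qquad m_2=\lceil n(\log n)^{-2/3}\rceil,
\]
and take $R$ and $\fb$ from Lemma~\ref{lem:seed} with $r=3125m_1+2$.

For some $q\in\{q_1,q_2\}$, the part $\fb'\subset\fb$ of $\fb$ prime to $q$ has $\Nm(\fb')\le\Nm(\fb)^{1/2}\le\eta^{1/2}$. Corollary~\ref{cor:approx} then gives a $q\fb'$-valued form $P_2$ on $L$ with $\frac1{8d}A\preceq P_2\preceq\frac1{4d}A$. It is thin by \eqref{eq:trace}, as $\Tr P_2\le\frac12$. The scale $\fs$ of its dual lattice contains $(q\fb')^{-1}$, so $q^{-1}\in4\fs+\OK$. By Lemma~\ref{lem:absorb}(2),
\begin{equation}\label{eq:convert}
P_2^{\perp25}\rhd-q^{-1}P_1.
\end{equation}

To adjust the parity and the Steinitz class, we use lattices of rank one. By Chalk's theorem \cite{Ch}, a full lattice in $\R^d$ has a point with positive coordinates whose product is at most the covolume. So for any fractional ideal $\fa$ there is a totally positive $z\in\fa^2\fd^{-1}$ with $\Nm(z)\le\Nm(\fa)^2\Delta_K^{-1/2}$. The form $x^2/(2dz)$ on $\fa$ is thin, since $\tr_{K/\Q}(z\alpha)\in\Z$ for $\alpha\in\fa^{-2}$, and it has $t\ge\delta^{1/2}/2d$. As $\Nm(\fb)\le\eta\Delta_K^{-1/2}$, Corollary~\ref{cor:approx} gives a thin $\fb$-valued form on $\fa$ with $D\ge(4d)^{-d}\Delta_K^{1/2}$. Let $S$ be an orthogonal sum of $\ell$ such forms, where $\ell=0$ for part (1) and $\ell=2\vartheta$ for part (2).

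Define the integer $m_3\sim n/2$ by
\[
n=\rk R+\ell+6300m_1+10m_2+2m_3.
\]
We apply Lemma~\ref{lem:step} three times, starting from $qI_{m_1}$. The determinant condition holds at the second and third steps because $m_1\log m_1/m_2$ and $m_2\log m_2/m_3$ tend to infinity. We obtain matrices $T_i$ of size $m_i$, with $aT_i$ thin and $t(T_i)\ge c_1\sqrt{m_i}/2a$, such that
\[
qI_{5m_1}\rhd T_1,\qquad T_1^{\perp5}\rhd T_2,\qquad T_2^{\perp5}\rhd T_3.
\]
By the first relation, $P_1\otimes T_1$ is a pull-back of $(-q^{-1}P_1)^{\perp5m_1}$ modulo classical forms. With \eqref{eq:convert}, this gives the chain
\[
R\ \rhd\ S\perp P_2^{\perp3125m_1}\ \rhd\ P_1\otimes T_1^{\perp25}\ \rhd\ P_1\otimes T_2^{\perp5}\ \rhd\ P_1\otimes T_3.
\]
Lemma~\ref{lem:glue} yields an indecomposable form $Q$ on a lattice of rank $n$. In part (1), this lattice is free if $\fd$ is principal. In part (2), we choose the ideals $\fa$ so that it is free.

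Finally, we estimate $D(Q)$. We have
\[
t(P_1\otimes T_i)\ge\frac{b\delta}{2f}\cdot\frac{c_1\sqrt{m_i}}{2a}=\frac{c_1}{8f}\cdot\frac{\sqrt{m_i}\,\delta}{d}.
\]
Compared with the bound for $i=3$, the bound for $i=2$ loses a factor $O((\log n)^{1/3})$, and it concerns rank $10m_2$. The pieces $R$, $P_2$ and $P_1\otimes T_1$ have $t\gg_d\delta$, so they lose a factor $O_d(\sqrt n)$, and their total rank is $O_d(m_1)$. Both $m_2\log\log n$ and $m_1\log n$ are $o(n)$. Therefore
\[
D(Q)\ge\left(\Big(\frac{c_1}{8\sqrt2f}-o(1)\Big)\frac{\sqrt n}{d}\right)^{nd}\Delta_K^{\,n-\ell/2},
\]
where $o(1)$ depends only on $n$ and $d$. We may take $c=c_1/12f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
The upper bound is Theorem~\ref{thm:main}, and the lower bound for $n\ge n_0(d)$ is Theorem~\ref{thm:large}. For each even $n<n_0(d)$, apply Proposition~\ref{prop:block} to $L^{\perp n/2}$, with $L$ from Lemma~\ref{lem:modular}. This gives an indecomposable form with $t\ge\varepsilon\delta/f$ whenever $\Delta_K\ge\Delta_0$, on a lattice which is free if $\fd$ is principal. By Hermite's theorem, only finitely many pairs $(K,n)$ remain.
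\end{proof}

\end{document}
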